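\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsmath, amsthm}

\newtheorem{pro}{Proposition}[section]
\newtheorem{thm}[pro]{Theorem}
\newtheorem{lem}[pro]{Lemma}
\newtheorem{cnj}[pro]{Conjecture}
\newtheorem{cor}[pro]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[pro]{Definition}
\newtheorem{dfns}[pro]{Definitions}
\newtheorem{rmkks}[pro]{Remarks}

\newcommand{\s}{\Sigma}
\newcommand{\kk}{\mathcal{K}_{g,n}}
\newcommand{\Z}{\mathbb{Z}}

\title[Additive Heegaard genus by counting permutations]
{Knot exteriors with additive Heegaard genus, by counting permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kobayashi and Rieck proved that for every $n$ there are knots in $S^3$, with
exteriors of any prescribed Heegaard genera $\geq 2$, for which the genus is
additive under connected sums of up to $n$ summands.  We give a short
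elementary proof.  The knots are constructed explicitly by twisting along
annuli in a handlebody, and the genus is bounded from below by counting
homomorphisms to a symmetric group.  The rank of the knot group turns out to
be additive as well.
\end{abstract}
\maketitle

\section{Introduction and statements of results}
\label{intro}

For a knot $K \subset S^3$, write $E(K)$ for its exterior, $g(E(K))$ for the
Heegaard genus of the exterior, and $t(K) = g(E(K))-1$ for its tunnel number.
The connected sum of $m$ copies of $K$ is written $mK$.  Tunnel systems for
$K_1$ and $K_2$, together with one more tunnel in the decomposing annulus,
give a tunnel system for $K_1 \# K_2$, whence the standard bound
\begin{equation}
\label{eq:upper}
g(E(K_1 \# K_2)) \leq g(E(K_1)) + g(E(K_2)).
\end{equation}
Let $r(K)$ be the rank of $\pi_1(E(K))$, that is, its least number of
generators.  The handlebody of a Heegaard splitting of $E(K)$ carries the
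fundamental group, so
\begin{equation}
\label{eq:rank}
r(K) \leq g(E(K)).
\end{equation}

A $(t,1)$ position of $K$ is a genus $t$ Heegaard splitting of $S^3$ in which
each handlebody meets $K$ in a single boundary parallel arc.  If one of the
summands $K_i$ has a $(t(K_i),1)$ position, then Inequality~(\ref{eq:upper})
is strict \cite[Proposition~1.3]{mc}.  Morimoto proposed that there is no
other cause of strictness \cite[Conjecture~1.5]{mc}:

\begin{cnj}[Morimoto's Conjecture]
\label{cnj:mc}
If neither $K_1$ has a $(t(K_1),1)$ position nor $K_2$ has a $(t(K_2),1)$
position, then equality holds in~{\rm (\ref{eq:upper})}.
\end{cnj}

The first examples of equality in~(\ref{eq:upper}) were found by Moriah and
Rubinstein \cite{mr}, using hyperbolic geometry, and by Morimoto, Sakuma and
Yokota \cite{msy}, using quantum invariants.  Kobayashi and Rieck \cite{big}
obtained equality for any given number of summands, and deduced that
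Conjecture~\ref{cnj:mc} is false; they treat the case of three summands
separately in \cite{small}.  Their proof starts with the high distance knots of
Minsky, Moriah and Schleimer \cite{mms}.  It applies the distance bounds of
\cite{jt}, \cite{sch} and \cite{schtom}, and then an induction based on weak
reduction and the Swallow Follow Torus Theorem \cite{cag}.  A later criterion
for two summands, due to Gao, Guo and Qiu \cite{ggq}, also rests on high
distance.  Counterexamples to Conjecture~\ref{cnj:mc} with prime summands were
given by Li and Qiu \cite{lq}.

We prove the theorem of Kobayashi and Rieck without any of these tools.  The
statement below is theirs, except that the equality with the rank in~(2) has
been added.

\begin{thm}
\label{thm:additive}
For all integers $g \geq 2$ and $n \geq 1$ there is a set $\kk$ of knots in
$S^3$ such that:
\begin{enumerate}
\item Whenever $2 \leq h \leq g$, infinitely many $K \in \kk$ have
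$g(E(K)) = h$.
\item Whenever $1 \leq m \leq n$ and $K_1,\dots,K_m \in \kk$ (repetitions
allowed),
$$g(E(\#_{i=1}^m K_i)) = r(\#_{i=1}^m K_i) = \sum_{i=1}^m g(E(K_i)).$$
\end{enumerate}
Furthermore, $\bigcap_{n=1}^\infty \kk = \emptyset$ for every $g$.
\end{thm}

The idea is as follows.  A group of rank $r$ has at most $(d!)^r$ homomorphisms
to the symmetric group $S_d$.  The number of homomorphisms from a knot group to
$S_d$ that send a meridian to the transposition $(1\,2)$ is multiplicative
under connected sum.  We construct knots with $g(E(K)) \leq h$ for which this
number exceeds $(d!)^h/d^{6h}$.  When $d$ is large, the polynomial losses of
$n$ summands together amount to less than one factor of $d!$, so no generator
can be saved.

\begin{rmkks}
\label{rmks}
\begin{enumerate}
\item The individual tools are well known.  Lustig and Moriah \cite{lm}
computed tunnel numbers by bounding the rank algebraically, and the count of
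homomorphisms plays the role here that quantum invariants play in \cite{msy}.
For such counts and their behavior under connected sum see \cite{eis}; for
quotients sending meridians to transpositions see \cite{bk}.  Re-embedding a
core of a handlebody by a homeomorphism of the handlebody is also the starting
point of \cite{mms}, and twisting along annuli is used to construct knots of
tunnel number one in \cite{bkr}.  The action of mapping classes on
homomorphisms from a surface group to a finite group is studied in \cite{dt}.
What we have not found in the literature is the way these are combined in
Proposition~\ref{pro:knots}.
\item By \cite[Theorem~1.2]{crelle}, every knot $K \subset S^3$ satisfies
$g(E(mK)) < m\,g(E(K))$ for all large $m$.  As observed in \cite{big}, it
follows that {\it any} sets satisfying~(2) have empty intersection.  Our proof
of Theorem~\ref{thm:additive} does not use this result.
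\end{enumerate}
\end{rmkks}

For completeness we recall how Kobayashi and Rieck \cite{big} pass from
Theorem~\ref{thm:additive} to Morimoto's Conjecture.

\begin{cor}
\label{cor:mc}
Conjecture~\ref{cnj:mc} is false.
\end{cor}

\begin{proof}
Take $K \in \mathcal{K}_{2,3}$ with $g(E(K))=2$.  By Remark~\ref{rmks}~(2) there
is a least $m$ with $g(E(mK)) < 2m$, and by Theorem~\ref{thm:additive},
$m \geq 4$.  For $1 \leq j \leq m-2$ equality holds in~(\ref{eq:upper}) for the
pair $jK$, $K$, so $jK$ has no $(t(jK),1)$ position.  This applies to both $2K$
and $(m-2)K$, yet for this pair (\ref{eq:upper}) is strict.
\end{proof}

\noindent{\bf Outline.}  In Section~\ref{sec:knots} we construct knots $K(h,k)$
whose groups map onto groups with simple presentations
(Proposition~\ref{pro:knots}).  In Section~\ref{sec:count} we use these
presentations to produce many homomorphisms to $S_d$
(Proposition~\ref{pro:count}).  Section~\ref{sec:proof} contains the proof of
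Theorem~\ref{thm:additive}.

\section{Constructing $K(h,k)$.}
\label{sec:knots}

Fix $h \geq 2$, and let $V \cup_\s W$ be the standard genus $h$ Heegaard
splitting of $S^3$.  Write $\s = P \cup T_1 \cup \dots \cup T_h$, where $P$ is
a sphere with $h$ holes and each $T_i$ is a torus with one hole.  In $T_i$ lie
oriented simple closed curves $a_i$ and $b_i$ that cross once; $a_i$ bounds a
disk in $V$ and $b_i$ bounds a disk in $W$.  We denote the Dehn twist about a
curve $c \subset \s$ by $\tau_c$, and choose orientations so that in $H_1(T_i)$
$$\tau_{a_i}(b_i) = b_i + a_i, \qquad \tau_{b_i}(a_i) = a_i - b_i.$$
The base point of $\s$ lies in $P$, away from the supports of all the twists
that we use.

\begin{dfns}
\label{defns}
Let $G$ be a group, and let $y_1,\dots,y_h \in G$.
\begin{enumerate}
\item Collapsing $P$ to a point turns $\s$ into a wedge of $h$ tori, so
$\pi_1(\s/P) = \Z^2 * \dots * \Z^2$, where the $i$th factor has basis
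$a_i,b_i$.  Given $u_i,v_i \in G$ with $u_iv_i = v_iu_i$ ($i=1,\dots,h$), we
denote by
$$[u_1,v_1;\ \dots;\ u_h,v_h]$$
the homomorphism $\pi_1(\s) \to \pi_1(\s/P) \to G$ determined by
$a_i \mapsto u_i$ and $b_i \mapsto v_i$.
\item Put $\phi_0 = [y_1,1;\ \dots;\ y_h,1]$.  A homomorphism is
{\it realizable} if it equals $\phi_0 \circ f_*$ for some homeomorphism $f$ of
$\s$ that fixes the base point and extends to a homeomorphism of $V$.
\end{enumerate}
\end{dfns}

The twist $\tau_{b_i}$ does not extend over $V$.  The point of the next lemma
is that a power of it can nevertheless be imitated by a homeomorphism that
does.

\begin{lem}
\label{lem:moves}
If $\phi = [u_1,v_1;\ \dots;\ u_h,v_h]$ is realizable, then so is the result of
either of the following moves:
\begin{enumerate}
\item[(A)] Replace $v_i$ by $v_iu_i$.
\item[(B)] Replace $u_i$ by $u_iv_i^{e}$, where $e$ is an integer such that
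$(v_iu_j)^e = 1$ for some $j \neq i$.
\end{enumerate}
\end{lem}

\begin{proof}
The twists $\tau_{a_i}$ and $\tau_{b_i}$ are supported in $T_i$.  They
therefore descend to $\s/P$, where they act on the $i$th factor $\Z^2$ by the
formulas above and fix the other factors.  So~(A) replaces $\phi$ by
$\phi \circ (\tau_{a_i})_*$, and (B) replaces $\phi$ by
$\phi \circ (\tau_{b_i}^{-e})_*$.  Since $a_i$ bounds a disk in $V$, the twist
$\tau_{a_i}$ extends over $V$.  This settles~(A).

For~(B), let $c$ be the band sum of $b_i$ and $a_j$ along an arc that passes
from $T_i$ to $P$ to $T_j$, crossing $\partial T_i$ and $\partial T_j$ once
each.  In $\s/P$ the curve $c$ is freely homotopic to $b_ia_j^{\pm 1}$; no
conjugating element intervenes, because the free factors are abelian.  The sign
is determined by the side from which the arc reaches $a_j$.  As $a_j$ does not
separate $T_j$, we may choose the side giving $b_ia_j$.  Then $\phi(c)$ is
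conjugate to $v_iu_j$, and so $\phi(c)^e=1$.  Now $\tau_c^e$ alters a loop by
inserting $c^{\pm e}$ wherever the loop crosses $c$.  Hence
\begin{equation}
\label{eq:invisible}
\phi \circ (\tau_c^e)_* = \phi.
\end{equation}

The curves $c$, $b_i$ and $a_j$ are disjoint and bound a pair of pants in $\s$.
Cap it off with the disk bounded by $a_j$ and push the interior into $V$.  We
obtain a properly embedded annulus $A \subset V$ with
$\partial A = c \cup b_i$.  Identify a neighborhood of $A$ with
$A \times [0,1]$, and rotate each level $A \times \{t\}$ through the angle
$2\pi t$ in the direction of its core.  Extended by the identity, this is a
homeomorphism of $V$.  On $\s$ it restricts to Dehn twists of opposite
handedness about the two components of $\partial A$, that is, to
$(\tau_c\tau_{b_i}^{-1})^{\pm 1}$.  Thus
$(\tau_c\tau_{b_i}^{-1})^e = \tau_c^e\tau_{b_i}^{-e}$ extends over $V$, and
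by~(\ref{eq:invisible})
$$\phi \circ (\tau_{b_i}^{-e})_* = \phi \circ (\tau_c^e\tau_{b_i}^{-e})_*$$
is realizable.
\end{proof}

\begin{dfn}
For integers $h \geq 2$ and $k \geq 2$, let $G(h,k)$ be the group with
generators $y_1,\dots,y_h$ and relations
\begin{equation}
\label{eq:relations}
(y_1y_2)^{k-1} = 1, \qquad y_i^k = (y_iy_1^k)^{k-1} = 1 \quad (i=2,\dots,h).
\end{equation}
\end{dfn}

\begin{pro}
\label{pro:knots}
There is a knot $K(h,k) \subset S^3$ whose exterior has Heegaard genus at most
$h$ and whose group admits an epimorphism onto $G(h,k)$ taking a meridian to
$y_1^k$.
\end{pro}

\begin{proof}
We apply Lemma~\ref{lem:moves} with $G = G(h,k)$ and $e = k-1$, starting from
$\phi_0$.  Move~(A), performed for each $i$, gives
$$[y_1,y_1;\ y_2,y_2;\ \dots;\ y_h,y_h].$$
Since $(y_1y_2)^{k-1}=1$, move~(B) is allowed with $i=1$ and $j=2$.  It gives
$$[y_1^k,y_1;\ y_2,y_2;\ \dots;\ y_h,y_h].$$
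Since $(y_iy_1^k)^{k-1}=1$, move~(B) is now allowed for each $i \geq 2$ with
$j=1$.  It replaces $u_i = y_i$ by $y_i^k = 1$.  Hence there is a homeomorphism
$f$ of $\s$, extending over $V$, with
$$\phi_0 \circ f_* = [y_1^k,y_1;\ 1,y_2;\ \dots;\ 1,y_h].$$

The curves $f(a_1),\dots,f(a_h)$ bound a complete system of meridian disks of
$V$.  Cutting $V$ along the last $h-1$ of these disks leaves a solid torus; let
$K = K(h,k)$ be its core.  Then $f(a_1)$ is a meridian of $K$, and $E(K)$ is
obtained from $W$ by attaching 2-handles along $f(a_2),\dots,f(a_h)$.
Therefore $g(E(K)) \leq h$, and $\pi_1(E(K))$ is the quotient of $\pi_1(\s)$ by
the normal closure of
$$b_1,\dots,b_h,\ f(a_2),\dots,f(a_h).$$
The epimorphism $\phi_0$ kills all of these curves and takes $f(a_1)$ to a
conjugate of $y_1^k$.  It induces the required epimorphism.
\end{proof}

We tell these knots apart by the determinant $\det K$, the order of the first
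homology of the double branched cover of $K$.  Recall that this is always
finite.

\begin{lem}
\label{lem:det}
If $k$ is odd, then $\det K(h,k) \geq k$.
\end{lem}

\begin{proof}
In the dihedral group of order $2k$, let $y_1$ be a reflection and let
$y_2 = \dots = y_h$ be a rotation of order $k$.  Then $y_1^k$, $y_1y_2$ and
$y_iy_1^k$ are reflections and $k-1$ is even, so (\ref{eq:relations}) holds.
Thus the knot group maps onto the dihedral group, and a meridian maps to a
reflection.  The subgroup of index two maps onto the rotation group $\Z/k$, and
the squares of the meridians are killed.  So the fundamental group of the
double branched cover, and hence its first homology, maps onto $\Z/k$.
\end{proof}

\section{Counting homomorphisms to $S_d$.}
\label{sec:count}

Throughout this section $q \geq 7$ is a prime and $d = q+2$.

\begin{dfns}
\begin{enumerate}
\item For a knot $K$, let $N(K)$ be the number of homomorphisms
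$\pi_1(E(K)) \to S_d$ that take a fixed meridian to $(1\,2)$.  Any two
meridians are conjugate up to inversion, so $N(K)$ does not depend on the
choice.
\item A positive integer $k$ is {\it $q$-adapted} if
$$k \equiv 0 \pmod{q} \qquad\mbox{and}\qquad k \equiv 1 \pmod{d!/q}.$$
\end{enumerate}
\end{dfns}

Since $d < 2q$, the two moduli are coprime, and so there are infinitely many
$q$-adapted integers.  Each is odd and is at least $q$.

\begin{lem}
\label{lem:product}
$N(K) \leq (d!)^{r(K)}$ and $N(K_1 \# K_2) = N(K_1)N(K_2)$.
\end{lem}

\begin{proof}
A homomorphism is determined by its values on generators, which gives the
inequality.  By van Kampen's Theorem, the group of $K_1 \# K_2$ is the free
product of the groups of $K_1$ and $K_2$ with a meridian of one identified with
a meridian of the other, and this common element is a meridian of
$K_1 \# K_2$.  This gives the equality.
\end{proof}

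\begin{pro}
\label{pro:count}
If $k$ is $q$-adapted and $h \geq 2$, then $N(K(h,k)) \geq ((d-6)!)^h$.
\end{pro}

\begin{proof}
First note that if $\sigma \in S_d$ has no cycle of length $q$, then its order
is prime to $q$ and so divides $d!/q$.  Therefore $\sigma^{k-1} = 1$.

Choose $y_1,\dots,y_h \in S_d$ as follows:
\begin{enumerate}
\item $y_1 = (1\,2)\,z$, where $z$ is a $q$-cycle on $\{3,\dots,q+2\}$ with
$3 \mapsto 4 \mapsto 5 \mapsto 6$.
\item For $i \geq 2$, $y_i$ is a $q$-cycle on $\{1,\dots,q\}$ with
$6 \mapsto 5 \mapsto 4 \mapsto 3$.
\end{enumerate}
Treating the four prescribed points as one block, we see that there are
$(q-4)! = (d-6)!$ choices for each $y_i$.

As $k$ is an odd multiple of $q$, we have $y_1^k = (1\,2)$, and $y_i^k = 1$ for
$i \geq 2$.  The product $y_1y_2$ has at least three fixed points among the
$q+2$ points, so it has no cycle of length $q$.  For $i \geq 2$, the product
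$y_iy_1^k = y_i\,(1\,2)$ is an odd permutation supported in $\{1,\dots,q\}$, so
it has no cycle of length $q$ either.  By the first paragraph,
$(y_1y_2)^{k-1} = (y_iy_1^k)^{k-1} = 1$.

Thus the relations~(\ref{eq:relations}) hold, and we have found $((d-6)!)^h$
different homomorphisms $G(h,k) \to S_d$ taking $y_1^k$ to $(1\,2)$.  They
remain different when composed with the epimorphism of
Proposition~\ref{pro:knots}.
\end{proof}

\section{Proof of Theorem~\ref{thm:additive}.}
\label{sec:proof}

Given $g$ and $n$, choose a prime $q \geq 12gn$ and put $d = q+2$.  Since
$(d!)^2 = \prod_{i=1}^d i(d+1-i) \geq d^d$, we have
\begin{equation}
\label{eq:big}
d! \geq d^{6gn}.
\end{equation}
Define
$$\kk = \{K(h,k) \ : \ 2 \leq h \leq g, \ k \mbox{ is $q$-adapted}\}.$$

Let $K = K_1 \# \dots \# K_m$, where $m \leq n$ and
$K_i = K(h_i,k_i) \in \kk$.  Put $H = h_1 + \dots + h_m$, so that $H \leq gn$.
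Lemma~\ref{lem:product}, Proposition~\ref{pro:count} and~(\ref{eq:big}) give
$$(d!)^{r(K)} \ \geq\ N(K) \ \geq\ ((d-6)!)^H \ >\ \frac{(d!)^H}{d^{6H}}
\ \geq\ (d!)^{H-1}.$$
Hence $r(K) \geq H$.  Combining this with (\ref{eq:rank}), (\ref{eq:upper}) and
Proposition~\ref{pro:knots}, we get
$$H \ \leq\ r(K) \ \leq\ g(E(K)) \ \leq\ \sum_{i=1}^m g(E(K_i)) \ \leq\ H.$$
All of these are therefore equalities, which proves~(2).

The case $m=1$ shows that $g(E(K(h,k))) = h$ whenever $2 \leq h \leq g$ and $k$
is $q$-adapted.  For fixed $h$ the determinants of these knots are unbounded,
by Lemma~\ref{lem:det}.  So infinitely many of the knots are distinct, which
proves~(1).

Finally, by the same lemma, every knot in $\kk$ has determinant at least
$q > n$.  No knot can belong to $\kk$ for all $n$, and so
$\bigcap_{n=1}^\infty \kk = \emptyset$. \qed

\end{document}
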